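# Nonparametric Identification of Ascending Auctions with Asymmetric Bidders, Unobserved Heterogeneity and Endogenous Participation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The paper studies ascending auctions with asymmetric bidders whose values share a separable component that the analyst does not observe. The data are the winning bid, the winner's type and the number of bidders of each type. The common component has an arbitrary distribution and may depend on participation in an arbitrary way. The main result is that the model is nevertheless nonparametrically point identified, under smoothness conditions and an explicit generic form of asymmetry. No other bid, instrument or exogenous variation in competition is used: the winner's type plays the role of a second measurement. With two types, three configurations of bidders suffice. Under the power specification of Bhattacharya, Gimenes and Guerre (2020), one suffices. If participation is exogenous, two nested configurations identify the model without any asymmetry or analyticity condition. The seller's expected revenue is then identified for every reserve price and every set of bidders. A minimum distance estimator is shown to be consistent.

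## 1 Introduction

Bidders in an auction often differ in size, technology or location. They also tend to know more about the object than the analyst does. In a timber sale, mills and loggers inspect the tract and learn features of it that no data set records. This unobserved heterogeneity makes their values correlated. It also affects who comes to the sale, so that a high price in a well attended auction may reflect either competition or quality. See Krasnokutskaya (2011) and the survey of Haile and Kitamura (2019). Athey, Levin and Seira (2011) and Roberts and Sweeting (2016) combine asymmetry, unobserved heterogeneity and entry in parametric models of timber auctions.

With independent private values, the winning bid and the winner's identity identify asymmetric value distributions, see Athey and Haile (2002) and Komarova (2013a). Bhattacharya, Gimenes and Guerre (2020, BGG hereafter) build a quantile regression method on these data. They use it to compare the gain from a reserve price with the gain from an additional bidder. Both gains are sensitive to the independence assumption. When dependence is left unstructured, only bounds are available: see Aradillas-López, Gandhi and Quint (2013), Komarova (2013b), Chesher and Rosen (2017), and Coey, Larsen, Sweeney and Waisman (2017). The last paper observes that asymmetry can tighten the bounds.

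Existing point identification results with unobserved heterogeneity rely on further information. One group of papers uses several measurements per auction. Cho, Luo and Xiao (2024) identify the separable model from the joint distribution of two order statistics of the values, as conjectured by Athey and Haile (2002). They cover asymmetry when the types of the top bidders are recorded. See also Luo (2026), and Mbakop (2021) and Luo and Xiao (2023) for discrete heterogeneity. Freyberger and Larsen (2022) use the reserve price as a measurement. A second order statistic requires that the third highest bidder reveal her value, which is doubtful in open outcry sales (Haile and Tamer, 2003).

The closest work is Hernández, Quint and Turansick (2020), who use transaction prices alone. They identify the symmetric separable model from variation in the number of bidders, for piecewise real analytic densities. This route requires a restriction linking the unobserved heterogeneity across auctions of different sizes.

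This paper shows that asymmetry makes such a restriction unnecessary. Fix the numbers of mills and loggers. The common component moves the price but does not affect who wins. The prices paid by winning mills and by winning loggers are therefore contaminated by the same noise, which cancels from the ratio of their characteristic functions. The difficulty is to invert the nonlinear map from value distributions to these ratios. Three results are obtained.

- Theorem 2 is the main result. It identifies nonparametric distributions for any number of types, while the law of the common component varies freely with participation. With two types, it is enough to observe auctions in which one mill faces one, two and three loggers.
- Theorem 3 adds unobserved heterogeneity to the BGG power specification. A single configuration of bidders is then enough.
- Theorem 4 assumes exogenous participation. Two nested configurations identify the model, whether or not the bidders are asymmetric. Away from the lower end of the support, the c.d.f.'s only need to be continuous.

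Some ingredients come from earlier work. Removing a common component through a ratio of characteristic functions is standard, and Cho, Luo and Xiao (2024) use it for order statistics. Working upward from the bottom of the support follows Hernández, Quint and Turansick (2020). The new steps are the use of the winner's type and a continuation argument that replaces analyticity. The latter reduces the problem to local Volterra equations, and then takes first and second differences of these equations in the numbers of bidders.

Section 2 gives the model and the identification results. Section 3 considers the seller's revenue and Section 4 considers estimation. Section 5 concludes. The proofs are in Appendix A.

## 2 Asymmetric bidders with unobserved heterogeneity

One object is sold in an ascending auction with no binding reserve price. Each bidder has an observed type $k\in\{1,\dots,K\}$. A *profile* is a vector $n=(n_1,\dots,n_K)$ counting the bidders of each type, with $|n|=\sum_k n_k\ge 2$. Let $e_k$ be the $k$th unit vector. The analyst observes the profile $M$, the winning bid $W$ and the winner's type $T$. Observed covariates can be conditioned upon and are omitted.

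**Assumption 1.** *The bidder with the highest value wins, and $W$ is the second highest value.*

### 2.1 Private value specification

Bidder $i$ has value
$$V_i=Y+\varepsilon_i ,$$
where $Y$ is known to the bidders but not to the analyst. Taking logarithms covers multiplicative heterogeneity. Let $\mu_n$ be the law of $Y$ given $M=n$.

**Assumption 2.** *Given $(M,Y)$, the $\varepsilon_i$ are independent, with c.d.f. $F_k$ for a bidder of type $k$. The $F_k$ are continuous. For some $\bar x\in(0,\infty]$ and all $k$, $F_k(0)=0$, $F_k(\bar x)=1$ and $0<F_k<1$ on $(0,\bar x)$.*

Placing the common lower endpoint at zero is a location normalization. The joint law of $(M,Y)$ is unrestricted. In particular $Y$ need not have a density, moments or a nonvanishing characteristic function. Bidders may decide to enter after seeing $Y$, but not after seeing $\varepsilon_i$.

Say that a function $P$ has a *power expansion* if it is $C^\infty$ on some interval $(0,\eta)$, and there are exponents $0<s_0<s_1<\cdots\to\infty$ and real coefficients $p_j$ such that
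$$\frac{d^i}{dx^i}\Big[P(x)-\sum_{s_j<S}p_jx^{s_j}\Big]=O(x^{S-i})\quad\text{as }x\downarrow0,\quad\text{for all }S>0,\ i\ge0 .$$
This property is preserved by sums, products and integrals $\int_0^xP\,dR$. It is also preserved by positive powers when the leading coefficient is positive.

**Assumption 3.** *Each $F_k$ has a power expansion, with leading term $c_kx^{\kappa_k}$, $c_k>0$.*

Assumption 3 only concerns an arbitrarily small neighborhood of zero. It holds for gamma, beta and Weibull distributions and their powers. It also holds, with $\kappa_k=1$, under the next condition.

**Assumption 4.** *Each $F_k$ has a density $f_k$ which is continuous on $[0,\bar x)$ and $C^\infty$ on some $[0,\eta)$, with $c_k=f_k(0)>0$.*

### 2.2 Identification

A structure consists of $F=(F_1,\dots,F_K)$ and the laws $\mu_n$. It is *identified from a set of profiles* if every structure that satisfies the maintained assumptions, and gives the same law of $(W,T)$ in each of these profiles, has the same $F$ and the same $\mu_n$ for these profiles. Objects attached to a competing structure carry a tilde.

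Write $F^n=\prod_kF_k^{n_k}$. A *cell* is a pair $(n,k)$ with $n_k\ge1$. For each cell, set
$$G_{n,k}(x)=\int_0^x(1-F_k)\,dF^{n-e_k},\qquad g_{n,k}(t)=\int_0^\infty e^{-tx}\,dG_{n,k}(x),\quad \operatorname{Re}t\ge0. \tag{2.1}$$
Two cells are *linked* if they have the same profile, or if the maintained assumptions impose the same law of $Y$ in their two profiles.

**Lemma 1.** *Under Assumptions 1 and 2, for all real $u$,*
$$\mathbb E\big[e^{\mathrm iuW}\mathbb I(T=k)\mid M=n\big]=n_k\,g_{n,k}(-\mathrm iu)\int e^{\mathrm iuv}\mu_n(dv). \tag{2.2}$$
*If two structures give the same law of $(W,T)$ in the profiles of two linked cells $(n,k)$ and $(m,i)$, then*
$$g_{n,k}\,\tilde g_{m,i}=g_{m,i}\,\tilde g_{n,k}\quad\text{on }\operatorname{Re}t\ge0. \tag{2.3}$$
*Once $F$ is known, $\mu_n$ is identified for every observed profile $n$.*

The question is therefore whether (2.3) forces $\tilde F=F$. With endogenous participation, only cells of the same profile are linked, and some asymmetry is needed. Under Assumption 4, let
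$$\theta=\lim_{x\downarrow0}\frac{d}{dx}\ln\frac{F_1/(1-F_1)}{F_2/(1-F_2)}=\frac{f_1'(0)}{2c_1}-\frac{f_2'(0)}{2c_2}+c_1-c_2 .$$

**Assumption 5.** *For some two types, labeled 1 and 2, $\theta\ne0$ and $(c_2-c_1)/\theta\notin\{0,1,2,\dots\}$.*

This condition involves only the four numbers $f_1(0)$, $f_2(0)$, $f_1'(0)$, $f_2'(0)$. It holds on an open set of their values whose complement has measure zero. Equation (A.7) below shows that $\theta$ and $c_2-c_1$ are identified whether or not it holds.

**Theorem 2 (Endogenous participation).** *Maintain Assumptions 1, 2 and 4, with no restriction on the laws $\mu_n$. Let $n$ be any profile with $n_1\ge1$ and $n_2\ge1$. Every structure satisfying Assumption 5 is identified from the $2K+1$ profiles*
$$n,\qquad n+e_k,\qquad n+2e_k,\qquad k=1,\dots,K .$$
*If $K=2$ and $n_1=1$, the three profiles $n$, $n+e_2$ and $n+2e_2$ suffice.*

The competing structure is not required to satisfy Assumption 5. Each profile brings its own unknown law $\mu_n$, so price levels are never compared across profiles.

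The BGG specification is
$$F_k=F_1^{\lambda_k},\qquad \lambda_k>0,\quad\lambda_1=1 . \tag{2.4}$$
Its types have different exponents $\kappa_k$, so it is not a special case of Theorem 2. It requires no variation in participation.

**Theorem 3 (Power asymmetry).** *Maintain Assumptions 1–3 and (2.4), with $F_1$ and the $\lambda_k$ unknown. If the $\lambda_k$ are not all equal, the structure is identified from any single profile containing every type.*

When participation is exogenous, neither Assumption 5 nor (2.4) is needed.

**Theorem 4 (Exogenous participation).** *Let $n\ne n'$ be profiles with $n_k\le n'_k$ and $n_k'\ge1$ for all $k$. Maintain Assumptions 1–3 and $\mu_n=\mu_{n'}$. Then every structure is identified from $n$ and $n'$.*

For $K=1$ the winner's type is uninformative. Theorem 4 then gives the conclusion of Hernández, Quint and Turansick (2020), with piecewise analyticity replaced by a condition at one endpoint and with no condition on $Y$.

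The next result shows that one profile is not enough in Theorems 2 and 4, and that asymmetry cannot be dropped from Theorems 2 and 3.

**Proposition 5.** *Let $F_k$ be exponential with rate $c_k$, and $\tilde F_k$ exponential with rate $\rho c_k$, where $\rho>1$. For any laws $\mu_n$, there are laws $\tilde\mu_n$ such that the two structures give the same law of $(W,T)$*

*(i) in the profile $(1,1)$, when $K=2$;*

*(ii) in all profiles simultaneously, when $c_1=\dots=c_K$.*

### 2.3 Identified specifications

**Example 1: Mills and loggers.** With two types, Theorem 2 can be applied to the profiles $(1,1)$, $(1,2)$ and $(1,3)$. The timber sample of BGG contains respectively 223, 137 and 133 such auctions. Lemma 1 then gives the distribution of tract quality in every other observed profile. $\square$

**Example 2: Hazard rates.** Let $H_k=f_k/(1-F_k)$. Under Assumption 4,
$$2\theta=\big(\ln (H_1/H_2)\big)'(0)+c_1-c_2 .$$
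Assumption 5 therefore holds if $c_1<c_2$ and $H_1/H_2$ has a nonpositive derivative at zero. This includes all proportional hazard models with distinct hazards, for which $(c_2-c_1)/\theta=-2$. The analyst does not need to know that hazards are proportional. $\square$

**Example 3: Power asymmetry with unbounded support.** Under (2.4), the conditions at the lower endpoint can be traded for infinitely many profiles. Conditional means are then sufficient. $\square$

**Proposition 6.** *Maintain Assumption 1, the conditional independence in Assumption 2, and (2.4). Let $Y$ and the $\varepsilon_i$ be integrable. Let $F_1$ be continuous and strictly increasing on its support, an interval which may be $\mathbb R$, and let $Q$ be its quantile function. If $n$ contains every type and $\Lambda=n\cdot\lambda$, then*
$$\mathbb E[W\mid M=n,T=k]-\mathbb E[W\mid M=n,T=i]=\Lambda\int_0^1u^{\Lambda}\Big(\frac{u^{-\lambda_i}-1}{\lambda_i}-\frac{u^{-\lambda_k}-1}{\lambda_k}\Big)dQ(u). \tag{2.5}$$
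*Suppose that the $\lambda_k$ are not all equal, and that such profiles are observed with $\Lambda^{(0)}<\Lambda^{(1)}<\cdots$ and $\sum_j1/\Lambda^{(j)}=\infty$. Then $\lambda$ is identified, and $F_1$ is identified up to location.*

## 3 Seller revenue and neglected heterogeneity

Consider the objects that attracted the profile $n$, and suppose that they are offered to a profile $m$ with a reserve price $R$. The object is sold if some value is at least $R$, at the larger of $R$ and the second highest value. Otherwise the seller obtains $V_0$. The highest and second highest values have c.d.f.'s
$$\Phi_1(v)=\int F^m(v-z)\,\mu_n(dz),\qquad \Phi_2(v)=\sum_{k:\,m_k\ge1}m_k\int G_{m,k}(v-z)\,\mu_n(dz).$$
The winner pays $R$ plus the excess, if any, of the second highest value over $R$. This gives the next result.

**Corollary 7.** *Under the conditions of Theorem 2, 3 or 4, the expected seller revenue*
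$$\Pi(R;m,n)=V_0\Phi_1(R)+R\,[1-\Phi_1(R)]+\int_R^\infty[1-\Phi_2(v)]\,dv$$
*is identified for every $R$, every observed profile $n$ and every profile $m$.*

In particular $\Pi(R;n+e_k,n)-\Pi(R;n,n)$ is identified. This is the effect of one more bidder of type $k$ with quality held fixed. It can be compared with the gain from an optimal reserve price, as BGG do under independence. Comparing revenues across observed profiles gives instead $\Pi(R;n+e_k,n+e_k)-\Pi(R;n,n)$, which mixes competition and quality.

Proposition 5(i) shows what is at stake. Take $Y=0$ and $V_0=0$. The derivative of revenue in $R$ is $(c_1+c_2)R+O(R^2)$ near zero, so a reserve price is strictly profitable. In the observationally equivalent structure, the expected gap between the two values is proportional to $1/\rho$. This gap bounds the gain from any reserve price. Two-bidder auctions alone are thus compatible both with a positive gain and with an arbitrarily small one. When $c_1\neq c_2$, two more profiles settle the matter, whatever the quality of the objects sold in them.

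## 4 Estimation

Let $(M_\ell,W_\ell,T_\ell)$, $\ell=1,\dots,L$, be i.i.d. auctions, and let $L_n$ be the number of auctions with profile $n$. Set
$$\widehat\psi_{n,k}(u)=\frac1{n_kL_n}\sum_{\ell=1}^L\mathbb I(M_\ell=n,T_\ell=k)\,e^{\mathrm iuW_\ell}.$$
Fix any $U>0$. The first step estimates $F$ without modeling $Y$ or entry:
$$\widehat F\in\arg\min_{\tilde F\in\mathcal F}\ \sum\int_{-U}^{U}\big|\widehat\psi_{n,k}(u)\,\tilde g_{m,i}(-\mathrm iu)-\widehat\psi_{m,i}(u)\,\tilde g_{n,k}(-\mathrm iu)\big|^2du .$$
The sum runs over the pairs of linked cells in the profiles used for identification. Let $\widehat g_{n,k}$ be (2.1) evaluated at $\widehat F$. The second step picks a cell $(n,k)$ and sets
$$\widehat\mu_n\in\arg\min_{\mu\in\mathcal M}\int_{\mathbb R}\Big|\widehat\psi_{n,k}(u)-\widehat g_{n,k}(-\mathrm iu)\int e^{\mathrm iuv}\mu(dv)\Big|^2e^{-u^2}du .$$

**Theorem 8.** *Suppose that the conditions of Theorem 2, 3 or 4 hold and that the profiles used have positive probability. Let $\mathcal F$ contain $F$, be compact for the uniform norm, and consist of vectors satisfying the maintained assumptions of that theorem. Let $\mathcal M$ be a weakly compact set of laws containing $\mu_n$. Then, almost surely, $\widehat F\to F$ uniformly and $\widehat\mu_n\to\mu_n$ weakly.*

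For Theorem 2, one may take for $\mathcal F$ the vectors of densities on a given compact interval $[0,\bar x]$ with a given positive lower bound, a given Lipschitz constant, and given bounds on each derivative over $[0,\eta]$. Compactness follows from the Arzelà–Ascoli theorem.

## 5 Conclusion

The winning bid and the winner's type are known to identify asymmetric ascending auctions with independent values. This paper shows that the same data can identify a model with separable unobserved heterogeneity, even when this heterogeneity drives participation. Asymmetry is what makes this possible.

The results maintain separability and exclude selection on the idiosyncratic components. Theorem 2 does not decide the exceptional asymmetric cases left out by Assumption 5, or nonparametric models with unequal exponents $\kappa_k$. The proofs use the behavior of the distributions near their lower endpoint, and no rate of convergence is claimed for the estimator.

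## Appendix A - Proof section

For any object $P$ attached to a structure, write $\delta P=\tilde P-P$. Let $(P*R)(x)=\int_0^xP(x-u)R(u)\,du$ and $\mathcal LP(t)=\int_0^\infty e^{-tx}P(x)\,dx$, so that $g_{n,k}=t\,\mathcal LG_{n,k}$. Equation (2.3) will be used in two forms:
$$\frac{\tilde g_{n,k}(t)}{g_{n,k}(t)}=\frac{\tilde g_{m,i}(t)}{g_{m,i}(t)}\ \text{ for }t\ge0,\qquad\qquad G_{n,k}*\tilde G_{m,i}=G_{m,i}*\tilde G_{n,k}. \tag{A.1}$$
The proofs of Theorems 2–4 use observational equivalence only through (A.1). Each shows that $\tilde F=F$, which is enough by Lemma 1.

### A.1 Proof of Lemma 1

Given $M=n$, fix a bidder of type $k$. The largest $\varepsilon_j$ among her rivals has c.d.f. $F^{n-e_k}$. If it equals $x$, she wins with probability $1-F_k(x)$ and pays $Y+x$. Since $Y$ is independent of the $\varepsilon_j$ given $M$, (2.2) follows.

The characteristic functions of $Y$ and $\tilde Y$ are common to the two linked cells and do not vanish near zero. Hence (2.3) holds on a segment of the imaginary axis. Both sides are holomorphic on $\operatorname{Re}t>0$ and continuous on $\operatorname{Re}t\ge0$. By the Schwarz reflection principle, a function with these properties that vanishes on such a segment is identically zero. This proves (2.3).

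For the same reason, $g_{n,k}(-\mathrm iu)\neq0$ for a dense set of real $u$. So (2.2) and continuity determine the characteristic function of $\mu_n$ once $F$ is known. $\square$

### A.2 Three preliminary lemmas

The first lemma turns (A.1) into a Volterra equation to the right of any point up to which the two structures agree. Its kernel depends only on the behavior of $F$ near zero.

**Lemma A.1.** *Let $P,R,\tilde P,\tilde R$ be bounded and continuous on $[0,\infty)$, with $P*\tilde R=R*\tilde P$. Suppose that $P$ and $R$ have power expansions, with $R(x)\sim Cx^\beta$, $C\ne0$, and $P(x)=O(x^{\beta+\gamma})$, $\gamma>0$. Then there are $\eta>0$ and a continuous function $\omega$ on $(0,\eta]$, with $\omega(x)=O(x^{\gamma-1})$, such that*
$$\delta P=\delta R=0\text{ on }[0,x_0]\quad\Longrightarrow\quad\delta P(x)=\int_{x_0}^x\omega(x-u)\,\delta R(u)\,du\ \text{ on }[x_0,x_0+\eta].$$
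*If $P$ and $R$ are $C^\infty$ up to zero and $\gamma=1$, then $\omega\in C^1[0,\eta]$ and $\omega(0)=\lim_{t\to+\infty}t\,\mathcal LP(t)/\mathcal LR(t)$.*

The conclusion is abbreviated as $\delta P=\omega*\delta R$.

**Proof.** Choose $\eta$ such that $P$ and $R$ are smooth on $(0,2\eta]$. Let $\chi$ be smooth, equal to 1 on $[0,\eta]$ and to 0 beyond $3\eta/2$. Let $\sum_jr_jx^{s_j}$ be the expansion of $R$. For an integer $S$, the $i$th derivative of $\chi R-\sum_{s_j<S}r_jx^{s_j}$ is $O(x^{S-i})$ at zero and grows at most polynomially at infinity. After $S$ integrations by parts, the Laplace transform of this function is $O(|t|^{-S})$ on $\operatorname{Re}t\ge1$.

Thus $\mathcal L(\chi R)$ has the complete asymptotic expansion $\sum_jr_j\Gamma(s_j+1)t^{-s_j-1}$ as $|t|\to\infty$, uniformly in this half plane. The same argument applies to $P$. On some half plane $\operatorname{Re}t\ge t_0$, $\mathcal L(\chi R)$ has no zero. Dividing the expansions gives, for an integer $S\ge\gamma+3$,
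$$\frac{\mathcal L(\chi P)(t)}{\mathcal L(\chi R)(t)}=\sum_{\gamma\le\gamma_j<S}d_jt^{-\gamma_j}+J(t),$$
where the sum is finite and $J$ is holomorphic and $O(|t|^{-S})$.

The Laplace inversion integral of $J$ defines a function $\omega_0\in C^{S-2}(\mathbb R)$. Moving the contour to the right shows that $\omega_0$ vanishes on $(-\infty,0]$. Hence $\mathcal L\omega_0=J$ and $\omega_0(x)=O(x^{S-2})$. Put
$$\omega(x)=\sum_jd_j\frac{x^{\gamma_j-1}}{\Gamma(\gamma_j)}+\omega_0(x).$$
Then $\omega(x)=O(x^{\gamma-1})$ and $\chi P=\omega*(\chi R)$, so $P=\omega*R$ on $[0,\eta]$. In the smooth case the $\gamma_j$ are positive integers, $\omega$ is $C^1$, and $\omega(0)$ is the coefficient of $t^{-1}$. The cutoff changes the transforms by exponentially small amounts as $t\to+\infty$, which gives the stated limit.

The hypothesis gives $P*\delta R=R*\delta P$. Set $v=\delta P(x_0+\cdot)$ and $z=\delta R(x_0+\cdot)$. Then $R*(v-\omega*z)=0$ on $[0,\eta]$. The theorem of Titchmarsh (1926) states that if the convolution of two integrable functions vanishes on $(0,\eta)$, they vanish almost everywhere on intervals $(0,\eta_1)$ and $(0,\eta_2)$ with $\eta_1+\eta_2\ge\eta$. Since $R(x)\sim Cx^\beta$, $\eta_1=0$. So $v=\omega*z$ almost everywhere on $[0,\eta]$, and everywhere by continuity. $\square$

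In the next two lemmas, $F$ and $\tilde F$ satisfy Assumptions 2 and 3. For $x>0$, put
$$y_k=\ln(\tilde F_k/F_k),\qquad y=(y_1,\dots,y_K),\qquad q_k=(1-F_k)/F_k .$$
Call $y$ *flat* if $y(x)=O(x^s)$ as $x\downarrow0$ for every $s$. Integration by parts in (2.1) gives the exact formula
$$\delta G_{n,k}(x)=\big(1-\tilde F_k(x)\big)\,\delta F^{n-e_k}(x)+\int_0^x\delta F^{n-e_k}\,d\tilde F_k-\int_0^x\delta F_k\,dF^{n-e_k}, \tag{A.2}$$
where $\delta F^m=\tilde F^m-F^m=F^m(e^{m\cdot y}-1)$. Write $c^m=\prod_kc_k^{m_k}$ and $\beta_{n,k}=(n-e_k)\cdot\kappa$.

**Lemma A.2.** *As $t\to+\infty$,*
$$g_{n,k}(t)\sim c^{n-e_k}\,\Gamma(\beta_{n,k}+1)\,t^{-\beta_{n,k}}. \tag{A.3}$$
*If $\tilde\kappa=\kappa$, $\tilde c=c$ and $y$ is not flat, then $y(x)=\tau x^s+o(x^s)$ for some $s>0$ and $\tau\in\mathbb R^K\setminus\{0\}$, and*
$$\frac{\tilde g_{n,k}(t)}{g_{n,k}(t)}=1+\big[(n-e_k)\cdot\tau\big]\frac{\Gamma(\beta_{n,k}+s+1)}{\Gamma(\beta_{n,k}+1)}\,t^{-s}+o(t^{-s}). \tag{A.4}$$

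**Proof.** If $P$ is bounded and $P(x)=Cx^b+o(x^b)$ at zero, then $t\mathcal LP(t)=C\Gamma(b+1)t^{-b}+o(t^{-b})$. Since $G_{n,k}(x)\sim c^{n-e_k}x^{\beta_{n,k}}$, this gives (A.3).

Each $\delta F_k$ has a power expansion, so each $y_k$ is either flat or equivalent to a nonzero multiple of a positive power of $x$. Let $s$ be the smallest of these powers. The integrals in (A.2) are $O(x^{\beta_{n,k}+s+\kappa_k})$. Hence $\delta G_{n,k}(x)=c^{n-e_k}[(n-e_k)\cdot\tau+o(1)]\,x^{\beta_{n,k}+s}$, and (A.4) follows. $\square$

Suppose now that $y$ is flat but $\tilde F\ne F$. Let
$$x_0=\sup\{x\ge0:\ \tilde F=F\text{ on }[0,x]\}.$$
Then $x_0$ lies below the upper endpoints of both structures, $F_k(x_0)<1$ for all $k$, and $y(x)\to0$ as $x\downarrow x_0$. Let $w_s(x)=x^s$ if $x_0=0$, and $w_s(x)=1$ if $x_0>0$. Define
$$\|z\|_{s,\xi}=\sup_{x_0<x\le x_0+\xi}\frac{|z(x)|}{w_s(x)},$$
using the maximum norm for vectors. Flatness and the definition of $x_0$ give $0<\|y\|_{s,\xi}<\infty$ for all $s,\xi>0$. Call a function $z$ *negligible* if
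$$\lim_{s\to\infty}\ \limsup_{\xi\downarrow0}\ \frac{\|z\|_{s,\xi}}{\|y\|_{s,\xi}}=0,$$
and write $z_1\approx z_2$ if $z_1-z_2$ is negligible. Negligible functions are closed under sums and under multiplication by functions bounded near $x_0$. Any function that is $o(|y(x)|)$ as $x\downarrow x_0$ is negligible. **The functions $y_1,\dots,y_K$ cannot all be negligible.** Each identification proof ends by contradicting this fact.

**Lemma A.3.** *In this situation, for every cell $(n,k)$:*

*(i) $\delta G_{n,k}/F^n\approx q_k\,(n-e_k)\cdot y$;*

*(ii) if $\omega(x)=O(x^{\gamma-1})$ with $\gamma>0$, then $(\omega*\delta G_{n,k})/(x^\gamma F^{n-e_k})\approx0$.*

**Proof.** Write $m=n-e_k$, $\beta=\beta_{n,k}$ and $\|y\|=\|y\|_{s,\xi}$. Constants $C$ do not depend on $s$ or on small $\xi$.

The first term of (A.2), divided by $F^n$, equals
$$\big(q_k-(e^{y_k}-1)\big)\big(e^{m\cdot y}-1\big)=q_k\,m\cdot y+O(|y|^2/F_k).$$
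The remainder is negligible because $|y|/F_k\to0$ as $x\downarrow x_0$. This follows from flatness if $x_0=0$, and from continuity otherwise.

The sum of the absolute values of the two integrals in (A.2) is at most
$$C\|y\|\int_{x_0}^xw_s\,\big(F^m\,d\tilde F_k+F_k\,dF^m\big).$$
If $x_0>0$, the last integral tends to zero with $\xi$, while $F^n$ stays bounded away from zero. If $x_0=0$, flatness gives $\tilde\kappa=\kappa$, and the last integral is at most
$$C\int_0^xu^{s+\beta+\kappa_k-1}du\le \frac{C}{s}\,x^sF^n(x).$$
This proves (i).

The same bounds give $|\delta G_{n,k}|\le C\|y\|w_sF^m$ for $s\ge1$. If $x_0>0$, it follows that $|\omega*\delta G_{n,k}|\le C\xi^\gamma\|y\|$. If $x_0=0$,
$$|\omega*\delta G_{n,k}(x)|\le C\|y\|\,x^{\gamma+\beta+s}\int_0^1(1-u)^{\gamma-1}u^{\beta+s}\,du ,$$
and the integral tends to zero as $s\to\infty$. This proves (ii). $\square$

### A.3 Proof of Theorem 2

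Let $m$ denote any of the profiles in the statement, and let $d=|m|-1$. Write $F_k(x)=c_kx\,(1+a_kx+O(x^2))$, so that $\theta=a_1-a_2+c_1-c_2$. Put $\pi_{m,k}=(m-e_k)\cdot a$ and $r=c_1/c_2$.

**Step 1: the densities at zero agree.** By (2.1),
$$G_{m,k}(x)=c^{m-e_k}x^d\Big[1+\Big(\pi_{m,k}-\frac{d\,c_k}{d+1}\Big)x+O(x^2)\Big]. \tag{A.5}$$
Therefore, as $t\to+\infty$,
$$g_{m,k}(t)=c^{m-e_k}\,d!\;t^{-d}\Big[1+\frac{(d+1)\pi_{m,k}-d\,c_k}{t}+O(t^{-2})\Big], \tag{A.6}$$
$$\frac{g_{m,2}(t)}{g_{m,1}(t)}=r\Big[1+\frac{|m|\theta+c_2-c_1}{t}+O(t^{-2})\Big]. \tag{A.7}$$
By (A.1), the two structures have the same ratios (A.7). Taking $m=n$ and $m=n+e_2$ shows that they have the same $r$, $\theta$ and $c_2-c_1$. Assumption 5 implies $r\ne1$, so $\tilde c_1=c_1$ and $\tilde c_2=c_2$. For $k\ge3$ and $m=n+e_k$, the ratio $g_{m,k}/g_{m,1}$ tends to $c_1/c_k$. Hence $\tilde c=c$.

**Step 2: $y$ is flat.** Otherwise there is an integer $j\ge1$ with
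$$\tilde F_k/F_k=1+\tau_kx^j+\sigma_kx^{j+1}+O(x^{j+2}),\qquad\tau\ne0 .$$
All cells of a profile have $\beta_{m,k}=d$. By (A.1) and (A.4), $\tau_k$ is the same for all types present in a profile. Every type appears together with type 1, so all $\tau_k$ equal some $\tau_0\ne0$. Consequently
$$\delta F^{m-e_k}=F^{m-e_k}\big[d\tau_0x^j+(b_m-\sigma_k)x^{j+1}+O(x^{j+2})\big],$$
where $b_m=m\cdot\sigma+\mathbb I(j=1)\,d(d-1)\tau_0^2/2$ does not depend on $k$.

Both integrals in (A.2) equal $c^m d\tau_0\,x^{d+j+1}/(d+j+1)+O(x^{d+j+2})$, so their leading terms cancel. This leaves
$$\delta G_{m,k}(x)=c^{m-e_k}x^{d+j}\Big[d\tau_0+\big\{d\tau_0(\pi_{m,k}-c_k)+b_m-\sigma_k\big\}x+O(x^2)\Big].$$
Taking transforms and dividing by (A.6) gives
$$\frac{\delta g_{m,k}}{g_{m,k}}=\frac{(d+j)!}{d!\;t^{j}}\Big[d\tau_0+\frac{d\tau_0\{j\pi_{m,k}-(j+1)c_k\}+(d+j+1)(b_m-\sigma_k)}{t}+O(t^{-2})\Big].$$
By (A.1), this expression is the same for $k=1$ and $k=2$. Since $\pi_{m,2}-\pi_{m,1}=a_1-a_2$,
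$$d\,\tau_0\big[j\theta-(c_2-c_1)\big]+(d+j+1)(\sigma_1-\sigma_2)=0 .$$
This holds for $d=|n|-1$ and $d=|n|$, and the two vectors $(d,d+j+1)$ are linearly independent. Hence $\tau_0[j\theta-(c_2-c_1)]=0$, which contradicts Assumption 5.

**Step 3: the Volterra equations.** Suppose that $\tilde F\ne F$, and define $x_0$ as in Section A.2. Let $P_m=G_{m,2}-rG_{m,1}$, and define $\tilde P_m$ with the same $r$. By (A.5), $P_m(x)=O(x^{d+1})$. By (A.1), $P_m*\tilde G_{m,1}=G_{m,1}*\tilde P_m$. Lemma A.1 with $\gamma=1$ and (A.7) give $C^1$ kernels $\omega_m$ such that, in a right neighborhood of $x_0$,
$$\delta P_m=\omega_m*\delta G_{m,1},\qquad\omega_m(0)=r\big(|m|\theta+c_2-c_1\big). \tag{A.8}$$

Set $\Delta=q_2-rq_1$. Since $q_k(x)=1/(c_kx)-(a_k+c_k)/c_k+O(x)$, the function $\Delta$ extends continuously to zero, with
$$\Delta(0)=\theta/c_2\ne0 .$$
The ratio $xF^{m-e_1}/F^m=x/F_1$ is bounded near $x_0$. So (A.8) and Lemma A.3(ii) give $\delta P_m/F^m\approx0$. By Lemma A.3(i), this reads
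$$\Delta\;m\cdot y-q_2y_2+rq_1y_1\approx0. \tag{A.9}$$

**Step 4: differencing in the number of bidders.** Fix $k$ such that $n$, $n+e_k$ and $n+2e_k$ are among the profiles used. We show that $y_k\approx0$.

Suppose first that $\Delta(x_0)\ne0$. Subtracting (A.9) for $m=n$ from (A.9) for $m=n+e_k$ gives $\Delta y_k\approx0$. Hence $y_k\approx0$.

Suppose next that $\Delta(x_0)=0$. Then $x_0>0$, so all the functions $q_i$ and $h_i=f_i/F_i$ are continuous near $x_0$. From (2.1),
$$P_m'=F^mA_m,\qquad A_m=\Delta\;m\cdot h-q_2h_2+rq_1h_1 ,$$
and likewise $\tilde P_m'=\tilde F^m\tilde A_m$. Differentiating (A.8) gives
$$\tilde F^m\,\delta A_m+A_m\,\delta F^m=\omega_m(0)\,\delta G_{m,1}+\omega_m'*\delta G_{m,1}.$$
Divide by $\tilde F^m$. Since $A_m$ is bounded and $F^m/\tilde F^m=e^{-m\cdot y}\to1$, Lemma A.3 yields
$$\delta A_m+A_m\;m\cdot y-\omega_m(0)\,q_1\,(m-e_1)\cdot y\approx0. \tag{A.10}$$

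The term $\delta A_m$ contains derivatives of $y$, which the norm does not control. But it is an affine function of $m$, so it cancels exactly from the second difference of (A.10) along $m=n,\ n+e_k,\ n+2e_k$. The other terms are products of two affine functions of $m$. Along this line, $A_m$ has slope $\Delta h_k$ and $\omega_m(0)$ has slope $r\theta$, while $m\cdot y$ and $(m-e_1)\cdot y$ have slope $y_k$. The second difference is therefore
$$2\,(\Delta h_k-r\theta q_1)\,y_k\approx0 .$$
The coefficient tends to $-2r\theta q_1(x_0)\ne0$ as $x\downarrow x_0$. Hence $y_k\approx0$ in this case too.

With the $2K+1$ profiles, all the $y_k$ are negligible, a contradiction.

In the three-profile case we have $y_2\approx0$. Take $m=n=(1,n_2)$ in (A.9) and multiply by $F_2$ to get
$$(1-F_2)\,y_1+\big[(n_2-1)(1-F_2)-rn_2F_2q_1\big]y_2\approx0 .$$
The bracket is bounded near $x_0$ and $F_2(x_0)<1$. So $y_1\approx0$, again a contradiction. $\square$

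### A.4 Proof of Theorem 3

Let $\Lambda=n\cdot\lambda$ and $\Lambda_k=\Lambda-\lambda_k>0$. As in BGG's Lemma 1, (2.1) gives $g_{n,k}(0)=\lambda_k/\Lambda$. So (A.1) at $t=0$ and the normalization $\lambda_1=1$ imply $\tilde\lambda=\lambda$. In particular $y=\lambda y_1$.

Choose $i$ and $k$ with $\lambda_i>\lambda_k$, so that $\Lambda_k>\Lambda_i$. Put $\gamma=\kappa_1(\Lambda_k-\Lambda_i)>0$. By (A.3),
$$\frac{g_{n,k}(t)}{g_{n,i}(t)}\sim c_1^{\Lambda_k-\Lambda_i}\,\frac{\Gamma(\kappa_1\Lambda_k+1)}{\Gamma(\kappa_1\Lambda_i+1)}\,t^{-\gamma}.$$
The exponent determines $\kappa_1$, and the constant then determines $c_1$. Hence $\tilde\kappa=\kappa$ and $\tilde c=c$.

If $y$ were not flat, (A.1) and (A.4) would give, for some $s>0$,
$$\Lambda_k\frac{\Gamma(\kappa_1\Lambda_k+s+1)}{\Gamma(\kappa_1\Lambda_k+1)}=\Lambda_i\frac{\Gamma(\kappa_1\Lambda_i+s+1)}{\Gamma(\kappa_1\Lambda_i+1)} .$$
This is impossible, because $\Gamma(\beta+s+1)/\Gamma(\beta+1)$ increases with $\beta$. So $y$ is flat.

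Suppose that $\tilde F\ne F$. Lemma A.1 gives $\delta G_{n,k}=\omega*\delta G_{n,i}$ near $x_0$, with $\omega(x)=O(x^{\gamma-1})$. The ratio $x^\gamma F^{n-e_i}/F^{n-e_k}$ is bounded near $x_0$. Dividing by $F^{n-e_k}$ and using Lemma A.3 gives $(1-F_k)\Lambda_ky_1\approx0$. Thus all the components of $y$ are negligible, a contradiction. $\square$

### A.5 Proof of Theorem 4

All the cells of $n$ and $n'$ are linked. We use the following fact:

(F) If $v\in\mathbb R^K$ and $(m-e_k)\cdot v$ has the same value in all these cells $(m,k)$, then $v=0$.

Indeed, the cells of $n'$ show that the $v_k$ are all equal. Comparing with a cell of $n$ then gives $(|n'|-|n|)v_1=0$.

**Step 1: the leading terms agree.** By (A.1) and (A.3), (F) applies to $v=\tilde\kappa-\kappa$, and then to $v=(\ln \tilde c_k-\ln c_k)_k$. So $\tilde\kappa=\kappa$ and $\tilde c=c$.

**Step 2: $y$ is flat.** Otherwise take $s$ and $\tau\neq0$ from Lemma A.2. The function
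$$E(\beta)=\frac{\Gamma(\beta+1)}{\Gamma(\beta+s+1)}=\frac1{\Gamma(s)}\int_0^1u^\beta(1-u)^{s-1}du$$
is positive, strictly decreasing and convex on $[0,\infty)$. By (A.1) and (A.4), there is a number $\zeta$ such that $(m-e_k)\cdot\tau=\zeta E(\beta_{m,k})$ in all cells. By (F), $\zeta\ne0$. Replacing $\tau$ with $\tau/\zeta$, we obtain a solution of
$$(m-e_k)\cdot\tau=E(m\cdot\kappa-\kappa_k)\quad\text{for all cells }(m,k). \tag{A.11}$$

Let $B=n\cdot\kappa$ and $B'=n'\cdot\kappa>B$. On $[0,B']$, the function $\phi(u)=E(B'-u)-E(B')$ is convex with $\phi(0)=0$, hence superadditive. Summing (A.11) over the cells of $n'$ with weights $n'_k$ gives
$$(|n'|-1)\,n'\cdot\tau=\sum_kn'_kE(B'-\kappa_k)>|n'|\,E(B').$$
So $n'\cdot\tau>E(B')$, and $\tau_k=n'\cdot\tau-E(B'-\kappa_k)>-\phi(\kappa_k)$ for every $k$. By superadditivity,
$$(n'-n)\cdot\tau>-\sum_k(n'_k-n_k)\phi(\kappa_k)\ge-\phi(B'-B).$$
On the other hand, take $i$ with $n_i\ge1$ and subtract (A.11) for $(n,i)$ from (A.11) for $(n',i)$:
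$$(n'-n)\cdot\tau=\phi(\kappa_i)-\phi(B'-B+\kappa_i)\le-\phi(B'-B).$$
The last two displays contradict each other.

**Step 3: continuation.** Suppose that $\tilde F\ne F$. Let $i$ maximize $\kappa_i$ among the types present in $n$. For every $k$,
$$\gamma_k=\beta_{n',k}-\beta_{n,i}=B'-B+\kappa_i-\kappa_k>0 .$$
Indeed, $\kappa_k\le\kappa_i$ if $n_k\ge1$, and $\kappa_k\le B'-B$ if $n_k=0$.

Lemma A.1 gives $\delta G_{n',k}=\omega_k*\delta G_{n,i}$ near $x_0$, with $\omega_k(x)=O(x^{\gamma_k-1})$. The ratio $x^{\gamma_k}F^{n-e_i}/F^{n'-e_k}$ is bounded near $x_0$. Dividing by $F^{n'-e_k}$ and using Lemma A.3 gives
$$(1-F_k)\,(n'-e_k)\cdot y\approx0,\qquad k=1,\dots,K.$$
The matrix with rows $n'-e_k$ has eigenvalues in $\{|n'|-1,-1\}$, so it is invertible. Since $F_k(x_0)<1$, all the $y_k$ are negligible, a contradiction. $\square$

### A.6 Proof of Proposition 5

For $b>0$,
$$\frac{b}{b+t}=\frac{\rho b}{\rho b+t}\;z_b(t),\qquad z_b(t)=\frac1\rho+\Big(1-\frac1\rho\Big)\frac b{b+t},$$
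and $z_b$ is the Laplace transform of a probability law.

In case (i), $g_{n,k}(t)=c_{3-k}/(c_1+c_2+t)$. Hence $g_{n,k}=\tilde g_{n,k}\,z_{c_1+c_2}$ for $k=1,2$.

In case (ii), the independence of exponential spacings gives $g_{n,k}(t)=|n|^{-1}\prod_{j=2}^{|n|}jc_1/(jc_1+t)$. Hence $g_{n,k}=\tilde g_{n,k}\prod_{j=2}^{|n|}z_{jc_1}$.

In both cases $g_{n,k}/\tilde g_{n,k}$ is the transform of a law that does not depend on $k$. Let $\tilde\mu_n$ be the convolution of $\mu_n$ with this law, and apply (2.2). $\square$

### A.7 Proof of Proposition 6

As in BGG's Lemma 1, $\mathbb P(T=k\mid M=n)=n_k\lambda_k/\Lambda$, which identifies $\lambda$. Given $M=n$ and $T=k$, the c.d.f. of $W-Y$ is
$$F_1^\Lambda\Big[1+\Lambda\,\frac{F_1^{-\lambda_k}-1}{\lambda_k}\Big].$$
The mean of $Y$ given $M$ does not depend on $T$. The difference of the means in (2.5) is therefore minus the integral of the difference of the corresponding c.d.f.'s. The change of variable $x=Q(u)$ gives (2.5).

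Take $\lambda_i>\lambda_k$. The term in parentheses in (2.5), say $p(u)$, is then positive on $(0,1)$. The measure $\nu(du)=u^{\Lambda^{(0)}}p(u)\,dQ(u)$ is finite, and (2.5) identifies $\int u^{\Lambda^{(j)}-\Lambda^{(0)}}\nu(du)$ for all $j\ge0$. The Müntz–Szász theorem states that $1,u^{b_1},u^{b_2},\dots$ span a dense subspace of $C[0,1]$ whenever $0<b_1<b_2<\cdots$ and $\sum_j1/b_j=\infty$. Hence $\nu$ is identified. So is $dQ$, which determines $Q$ up to a constant. $\square$

### A.8 Proof of Theorem 8

For each $u$, $\widehat\psi_{n,k}(u)$ converges almost surely to $\psi_{n,k}(u)=g_{n,k}(-\mathrm iu)\int e^{\mathrm iuv}\mu_n(dv)$. All these functions are bounded by one. By Fubini's theorem and dominated convergence, the convergence holds almost surely in $L^2(e^{-u^2}du)$. Since $|\tilde g_{n,k}|\le1$, the first step criterion converges uniformly on $\mathcal F$ to its population version.

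This limit is continuous on $\mathcal F$. Indeed, $\tilde g_{n,k}(-\mathrm iu)$ is the expectation of a bounded function of $(\varepsilon_1,\dots,\varepsilon_{|n|})$ that is continuous outside ties, and ties have probability zero.

The limit vanishes at $F$. If it vanishes at $\tilde F$, then (2.3) holds on a segment of the imaginary axis, and hence everywhere as in Section A.1. The proof of the relevant theorem then gives $\tilde F=F$. Compactness, uniform convergence and uniqueness of the minimizer imply $\widehat F\to F$.

It follows that the second step criterion converges uniformly on $\mathcal M$ to
$$\int_{\mathbb R}|g_{n,k}(-\mathrm iu)|^2\Big|\int e^{\mathrm iuv}(\mu-\mu_n)(dv)\Big|^2e^{-u^2}du .$$
This function is weakly continuous in $\mu$. It vanishes only at $\mu_n$, because $g_{n,k}(-\mathrm iu)\ne0$ on a dense set. Weak compactness of $\mathcal M$ gives $\widehat\mu_n\to\mu_n$. $\square$
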